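# Huygens' Principle for Hyperbolic Systems and Matrix Solitons of the KdV and AKNS Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Huygens wave equations whose matrix potential depends on two variables and is homogeneous of degree −2, for every matrix size and every dimension. The potentials are explicit matrix solitons with integer wave numbers. The same problem is solved for Dirac operators, where the answer is a hierarchy of AKNS solitons with half-integer wave numbers.

## I. Introduction

This paper concerns Hadamard's problem [1] of finding the hyperbolic operators whose fundamental solution is supported on the light cone. We consider it for systems of equations in Minkowski space $\mathbf M^{n+1}$, $n\ge3$.

The basic scalar example is the wave operator $\Box_{n+1}=\partial_0^2-\partial_1^2-\dots-\partial_n^2$ with $n$ odd. Stellmacher [4] found the first nontrivial ones. Lagnese and Stellmacher [5], [6] then determined the Huygens potentials of one variable, and Berest and Veselov [7] added the Calogero–Moser potentials of Coxeter groups. Berest and Loutsenko [8] proved that the operators

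$$
\Box_{n+1}-\frac{2}{r^2}\,\partial_\varphi^2\log\mathcal W[\Psi_1,\dots,\Psi_N],\qquad \Psi_i=\cos(k_i\varphi+\varphi_i),\tag{1}
$$

satisfy Huygens' principle for odd $n\ge 2k_N+3$. Here $(r,\varphi)$ are polar coordinates in a space-like plane, $\mathcal W$ is the Wronskian, and $0<k_1<\dots<k_N$ are integers.

Berest [9] showed that (1) exhausts the real analytic scalar Huygens potentials of the form $v(\varphi)/r^2$. Chalykh, Feigin and Veselov [10] placed these potentials in the theory of locus configurations. Berest, Cramer and Eshmatov [11] computed their Hadamard coefficients in closed form.

Less is known about systems. Chalykh, Goncharenko and Veselov [12] gave sufficient conditions for a matrix Schrödinger operator to be intertwined with the Laplacian, with examples that include planar ones. Chalub and Zubelli [13] constructed Huygens Dirac operators from rational AKNS potentials of one variable. We know of no matrix counterpart of the classifications [6], [9], and of no Dirac counterpart of the hierarchy (1). The present work supplies both.

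Let $v$ be a $C^\infty$ function on an interval containing $0$, with values in the complex $d\times d$ matrices. We study

$$
\mathcal L=\Box_{n+1}+r^{-2}v(\varphi)\tag{2}
$$

in three coordinate systems, labelled by a number $\varepsilon$:

- $\varepsilon=1$: $\;x^1=r\cos\varphi,\ x^2=r\sin\varphi$;
- $\varepsilon=-1$: $\;x^0=r\cosh\varphi,\ x^1=r\sinh\varphi$;
- $\varepsilon=0$: $\;r\equiv1,\ \varphi=x^1$.

To define the potentials, take arbitrary complex matrices $Y_0,B_0,C_0$ of sizes $N\times N$, $N\times d$, $d\times N$, where $N\ge0$. Put

$$
A=Y_0^2-B_0C_0,\qquad c(t)=\cosh\big(t\sqrt A\big),\qquad s(t)=\frac{\sinh\big(t\sqrt A\big)}{\sqrt A}.\tag{3}
$$

Both $c$ and $s$ are entire functions of $A$. The *soliton potential* with these data is

$$
v(\varphi)=2\,C_0\,\Theta^{-1}\tilde\Theta^{-1}B_0,\qquad \Theta=c(\varphi)+s(\varphi)Y_0,\quad \tilde\Theta=c(\varphi)+Y_0\,s(\varphi).\tag{4}
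$$

The data are *minimal* if the columns of $C_0\Theta^{-1}$ are linearly independent functions of $\varphi$, and so are the rows of $\tilde\Theta^{-1}B_0$.

Our main result is the following.

**Theorem 1.** *The operator (2) satisfies Huygens' principle if and only if $n=2h+3$ is odd and $v$ is a soliton potential (4) with*

$$
(A+\varepsilon)(A+4\varepsilon)\cdots(A+h^2\varepsilon)=0 .\tag{5}
$$

*The data can be chosen minimal, and are then unique up to a change of basis in $\mathbf C^N$. For minimal data, (5) holds in exactly those dimensions in which $\mathcal L$ is a Huygens operator.*

For the Dirac operator let $n=2p+1$ and $\varepsilon=1$. Let $e_0,\dots,e_n$ be Dirac matrices, with $e_0^2=1$ and $e_j^2=-1$ for $j\ge1$. Write $\partial\!\!\!/=\sum e_\mu\partial_\mu$, and let $\chi_\pm$ be the chirality projections. For smooth $d\times d$ matrix functions $q,\tilde q$ set

$$
\mathcal D=\partial\!\!\!/+r^{-1}M(\varphi),\qquad M=q\,\chi_++\tilde q\,\chi_- .\tag{6}
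$$

This includes scalar and pseudoscalar masses. The usual operator $i\partial\!\!\!/-m$ is $i\mathcal D$ with $q=\tilde q=irm$.

Take matrices $Z_a,B_a,C_a$ of sizes $N_a\times N_a$, $N_a\times d$, $d\times N_a$, for $a=1,2$. Put

$$
Z=\begin{pmatrix}Z_1&B_1C_2\\ B_2C_1&Z_2\end{pmatrix},\qquad
q=2C_1\big[(e^{-2\varphi Z})_{11}\big]^{-1}B_1,\qquad
\tilde q=2C_2\big[(e^{2\varphi Z})_{22}\big]^{-1}B_2 ,\tag{7}
$$

where the subscripts $11$ and $22$ denote diagonal blocks.

**Theorem 2.** *The operator (6) satisfies Huygens' principle if and only if $q,\tilde q$ have the form (7) with*

$$
\prod_{j=1}^{p}\Big(Z^2+\big(j-\tfrac12\big)^2\Big)=0 .\tag{8}
$$

Scalar Calogero–Moser potentials give Huygens operators in every rank. The next theorem shows that Dirac masses behave differently.

**Theorem 3.** *Let $m=\sum_{\alpha\in\mathcal A}c_\alpha/(\alpha,\mathbf x)$, where $\mathbf x=(x^1,\dots,x^n)$, the set $\mathcal A\subset\mathbf R^n$ is finite with pairwise non-proportional elements, and $c_\alpha\in\mathbf C\setminus\{0\}$. If $i\partial\!\!\!/-m$ satisfies Huygens' principle, then $\mathcal A$ lies in a plane. Thus Theorem 2 contains all Huygens operators of this form.*

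*Remark I.* Theorem 1 contains the theorem of [8]. Let $\mathsf W$ be the Wronski matrix of the $\Psi_i$, with the origin of $\varphi$ chosen so that $\mathsf W(0)$ is invertible. Then $\mathsf W''=\mathsf WA$ with $A=-\operatorname{diag}(k_i^2)$. The matrix $Y=\mathsf W^{-1}\mathsf W'$ satisfies
$$
Y^2-A=-Y'=-\mathsf W^{-1}(\mathsf W'\mathsf W^{-1})'\,\mathsf W .
$$
Only the last row of the companion matrix $\mathsf W'\mathsf W^{-1}$ varies, so $Y^2-A$ has rank at most one. Hence $Y(0)^2-A=B_0C_0$ with $d=1$. By (18) and (19) below, (4) equals $-2\operatorname{tr}Y'=-2(\log\mathcal W)''$.

For $d=1$ the converse statements are those of [6] and [9] (see also [14]), here in another parametrization and without analyticity. We obtain no new scalar operators.

*Remark II.* Formulas of the types (4) and (7) are familiar in the soliton theory of the matrix KdV and AKNS equations. See Marchenko's method of logarithmic derivatives [15] and the state space method of Gohberg, Kaashoek and Sakhnovich [16]. The new point is that they give exactly the Huygens systems, under the conditions (5) and (8).

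*Remark III.* For $n=3$, condition (5) forces $N=0$, while (8) has nontrivial solutions. So the Dirac hierarchy begins in the physical dimension.

We close this section with a statement that we have not proved.

**Conjecture.** Up to a complex conformal transformation, every analytic scalar mass of a Huygens Dirac operator is either a function of one variable or a homogeneous function of two variables.

## II. Huygens' principle and the Riemann function

We first recall the facts from Hadamard's theory that we need; see [2], [3]. Let $\mathcal L=\Box_{n+1}+u(x)$ have a smooth matrix potential, and let $\gamma(x,\xi)$ be the squared Minkowski distance. *Huygens' principle* means that, near every point, the forward fundamental solution $\Phi(x,\xi)$ is supported on $\gamma=0$. It never holds for even $n$, so let $n=2p+1$.

The Hadamard coefficients are the unique smooth solutions of

$$
U_0=1,\qquad (x-\xi,\partial_x)U_\nu+\nu U_\nu=-\tfrac14\,\mathcal L\,U_{\nu-1}.\tag{9}
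$$

Locally,

$$
\Phi=\frac1{2\pi^p}\Big(\sum_{\nu<p}U_\nu\,\delta_+^{(p-1-\nu)}(\gamma)+W\eta_+\Big),\qquad W=U_p+U_{p+1}\gamma+O(\gamma^2).\tag{10}
$$

Here $\eta_+$ is the indicator function of the future of $\xi$, and the tail $W$ is smooth up to the cone. If $U_{p+1}\equiv0$, then $W=U_p$.

We now specialize to (2). Let $(\rho,\phi)$ be the coordinates $(r,\varphi)$ of the point $\xi$, and write
$$
\theta=\varphi-\phi,\qquad \mathsf L=-\partial_\varphi^2+v(\varphi).
$$
Let $S(t)$ be $1-\cos t$, $\cosh t-1$ or $t^2/2$ for $\varepsilon=1,-1,0$ respectively. Then $S''=1-\varepsilon S$ and $S'^2=2S-\varepsilon S^2$.

On functions of $r,\varphi$ we have
$$
(x-\xi,\partial_x)=\big(r-\rho S''(\theta)\big)\partial_r+\frac\rho r\,S'(\theta)\,\partial_\varphi,\qquad
\mathcal L\big(r^{-\nu}f(\varphi)\big)=r^{-\nu-2}(\mathsf L-\varepsilon\nu^2)f .
$$
Hence $U_\nu=(r\rho)^{-\nu}\sigma_\nu(\varphi,\phi)$, where

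$$
\sigma_0=1,\qquad S'(\theta)\,\partial_\varphi\sigma_\nu+\nu S''(\theta)\,\sigma_\nu=-\tfrac14\big(\mathsf L-\varepsilon(\nu-1)^2\big)\sigma_{\nu-1}.\tag{11}
$$

Every angle near $\phi$ occurs on the light cone of $\xi$. So (10) shows that *$\mathcal L$ is a Huygens operator if and only if $\sigma_p=0$ near the diagonal.*

We may shrink the interval in the proofs. Indeed, the local result makes the potential analytic near each point, and the formulas then extend by analytic continuation.

The *Riemann function* $R(t,\varphi,\phi)$ of $\mathsf L$ is the solution, for $|t|\le|\theta|$, of the Goursat problem

$$
(\partial_t^2+\mathsf L)R=0,\qquad R=1\ \text{ for } t=\pm\theta .\tag{12}
$$

In characteristic coordinates this is a Volterra equation. Therefore $R$ exists, is unique and is even in $t$. For the same reason we have the following uniqueness property.

**(G)** A solution of $(\partial_t^2+\mathsf L)w=0$ that vanishes for $t=\pm\theta$ vanishes for $|t|\le|\theta|$. If it is entire in $t$, it vanishes identically.

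Polynomials and exponential polynomials in $t$ will always have smooth coefficients, and will be extended to all $t$.

**Lemma 1.** *We have $\sigma_{j+1}\equiv0$ if and only if $R$ is a polynomial of degree at most $j$ in $S(t)$. In that case*

$$
R=\sum_{\nu=0}^{j}\frac{2^\nu}{\nu!}\,\sigma_\nu\,\big(S(t)-S(\theta)\big)^\nu .\tag{13}
$$

*Proof.* Put $w=S(t)-S(\theta)$. Then $S''(t)=S''(\theta)-\varepsilon w$ and $S'(t)^2-S'(\theta)^2=w\,(2S''(\theta)-\varepsilon w)$. For any $\sigma(\varphi)$ these identities give
$$
(\partial_t^2+\mathsf L)(\sigma w^\nu)=w^\nu(\mathsf L-\varepsilon\nu^2)\sigma+2\nu w^{\nu-1}\big(S'(\theta)\sigma'+\nu S''(\theta)\sigma\big).
$$
Every polynomial of degree at most $j$ in $S(t)$ has the form (13) with some smooth coefficients. It solves (12) exactly when these coefficients satisfy (11) with $\sigma_{j+1}=0$. ∎

We need two more classical identities. Suppose that $R$ is an exponential polynomial in $t$. The vector field $\partial_t+\partial_\varphi$ is tangent to the surface $t=\theta$, so (12) gives $2(\partial_t+\partial_\varphi)\partial_tR=-v(\varphi)$ there. Since $\partial_tR=0$ at $t=0$,

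$$
\partial_tR\big|_{t=\theta}=-\frac12\int_\phi^\varphi v .\tag{14}
$$

The field $\partial_t-\partial_\phi$ is also tangent to this surface. So (14) shows that $\partial_t^2R-\partial_\phi^2R+Rv(\phi)$ vanishes for $t=\theta$, and by evenness for $t=-\theta$. This expression solves the differential equation in (12). By (G),

$$
\partial_t^2R-\partial_\phi^2R+R\,v(\phi)=0 .\tag{15}
$$

## III. Proof of the main theorem

Put $h=p-1$ and $g(\lambda)=\prod_{k=1}^h(\lambda+\varepsilon k^2)$. The polynomials of degree at most $h$ in $S(t)$ are exactly the even solutions of $\partial_t\,g(\partial_t^2)f=0$. By Lemma 1, $\mathcal L$ is a Huygens operator if and only if

$$
\partial_t\,g(\partial_t^2)R=0 \tag{16}
$$

with $R$ an exponential polynomial in $t$.

**The Riccati flow.** For the moment let $A,Y_0,B_0,C_0$ be arbitrary, without the relation $A=Y_0^2-B_0C_0$. We have $\Theta''=A\Theta$ and $\tilde\Theta''=\tilde\Theta A$. Thus $\Theta'\Theta^{-1}$ and $\tilde\Theta^{-1}\tilde\Theta'$ solve the same Riccati equation with initial value $Y_0$, and they coincide. Call this matrix $Y(\varphi)$, and set

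$$
C(\varphi)=C_0\Theta^{-1},\qquad B(\varphi)=\tilde\Theta^{-1}B_0,\qquad E=Y^2-A-BC.\tag{17}
$$

Then

$$
Y'=A-Y^2,\qquad C'=-CY,\qquad B'=-YB,\qquad v=2CB .\tag{18}
$$

It follows that $E'=-YE-EY$ and $C''=C(2Y^2-A)$. Therefore

$$
E(\varphi)=\tilde\Theta^{-1}E(0)\,\Theta^{-1},\qquad \mathsf LC+CA=-2CE .\tag{19}
$$

We also have

$$
\tilde\Theta(\varphi)^{-1}\tilde\Theta(\phi)=c(\theta)-Y(\varphi)\,s(\theta).\tag{20}
$$

Indeed, as functions of $\phi$, both sides solve $T''=TA$ with the same Cauchy data at $\phi=\varphi$.

**Sufficiency.** Suppose that $E(0)=0$, as in (3). Then $\mathsf LC=-CA$. We claim that

$$
R=1-C(\varphi)\Big(\int_\theta^t s(\tau)\,d\tau\Big)B(\phi).\tag{21}
$$

The right-hand side equals $1$ for $t=\pm\theta$. Applying $\partial_t^2+\mathsf L$ to it gives
$$
v-2C(\varphi)c(\theta)B(\phi)-2C'(\varphi)s(\theta)B(\phi)
=2C(\varphi)\Big[B(\varphi)-\big(c(\theta)-Y(\varphi)s(\theta)\big)B(\phi)\Big].
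$$
This vanishes by (20), which proves (21). Consequently

$$
\partial_t\,g(\partial_t^2)R=-C(\varphi)\,g(A)\,s(t)\,B(\phi).\tag{22}
$$

So (5) implies (16). For minimal data, (22) shows that (16) also implies (5).

**Necessity.** Assume (16). We recover the data from $R$ in three steps.

*Step 1: factorization of $R$.* Consider the span of the columns of the functions $\varphi\mapsto\partial_t^2R(t,\varphi,\phi)$, for all $t$ and $\phi$. By (12) and (16), it consists of solutions of the ordinary differential equation $g(-\mathsf L)f=0$. It is therefore finite-dimensional, and by (12) it is invariant under $\mathsf L$.

Let the columns of a $d\times N$ matrix $C(\varphi)$ form a basis of this space. Then $\mathsf LC=-CA$ for a constant matrix $A$ with $g(A)=0$. Since $R$ is even in $t$, equation (12) gives

$$
\partial_t^2R=-C(\varphi)\,c(t)\,B(\phi),\qquad \partial_tR=-C(\varphi)\,s(t)\,B(\phi)\tag{23}
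$$

for some smooth $N\times d$ matrix $B(\phi)$.

By (15), $B''-Bv=AB$. The span of the columns of all $B(\phi)$ is therefore $A$-invariant. By the choice of $C$, it is the whole of $\mathbf C^N$. Finally, (14) becomes

$$
C(\varphi)\,s(\varphi-\phi)\,B(\phi)=\frac12\int_\phi^\varphi v .\tag{24}
$$

Differentiating at $\varphi=\phi$ gives $v=2CB$.

*Step 2: construction of $Y_0$.* We first prove:

**(U)** If $C(\varphi)s(\varphi)\eta=0$ for all $\varphi$ near $0$, then $\eta=0$.

The function $w=C(\varphi)s(t)\eta$ solves $(\partial_t^2+\mathsf L)w=0$ and vanishes for $t=\pm\varphi$. By (G), $w=0$, so $C(\varphi)\eta=0$ near $0$. As $C(\varphi)\eta$ solves the equation $g(-\mathsf L)f=0$, it vanishes everywhere, and $\eta=0$.

The transposed argument shows that the columns of the matrices $s(-\phi)B(\phi)$ span $\mathbf C^N$.

Now split the integral in (24) at $0$, and use $s(\varphi-\phi)=s(\varphi)c(\phi)+c(\varphi)s(-\phi)$. With $C_0=C(0)$ and $B_0=B(0)$ we obtain

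$$
\big[C_0-C(\varphi)c(\varphi)\big]\,s(-\phi)B(\phi)=C(\varphi)s(\varphi)\,\big[c(\phi)B(\phi)-B_0\big].\tag{25}
$$

Choose a basis of $\mathbf C^N$ among the columns of the matrices $s(-\phi)B(\phi)$. Let $Y_0$ send each basis vector to the corresponding column of $c(\phi)B(\phi)-B_0$. By (25),
$$
C_0-C(\varphi)c(\varphi)=C(\varphi)s(\varphi)Y_0,\qquad\text{that is,}\qquad C(\varphi)\Theta(\varphi)=C_0 .
$$
Substituting this back into (25) and applying (U) gives $\tilde\Theta(\phi)B(\phi)=B_0$. Thus $C$ and $B$ are given by (17), and $v$ by (4).

*Step 3: the relation $A=Y_0^2-B_0C_0$.* Since $\mathsf LC=-CA$, formula (19) gives $C\tilde\Theta^{-1}E(0)=0$. By (20) with $\phi=0$,
$$
C\tilde\Theta^{-1}=Cc-CYs=(Cs)' .
$$
Integrating from $0$, we get $C(\varphi)s(\varphi)E(0)=0$. Hence $E(0)=0$ by (U). The data we have found satisfy (3) and (5), and they are minimal by Step 1.

**Uniqueness.** By (21), the potential determines the kernel $C(\varphi)B(\phi)=-\partial_t^2R|_{t=0}$. For minimal data, the columns of $C(\varphi)$ form a basis of the span of the columns of this kernel. Once this basis is fixed, $B$ is determined, and so is $A$, through $\mathsf LC=-CA$. The equation $C\Theta=C_0$ and (U) then determine $Y_0$. This completes the proof of Theorem 1. ∎

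## IV. Dirac operators

We begin with a first-order version of Section III. Let $J$ be a constant involution with spectral projections $\pi_\pm$, and let $Q(\varphi)$ anticommute with $J$. Put $\mathsf D=J\partial_\varphi+Q$. Let $R$ be the Riemann function of
$$
-\mathsf D^2=-\partial_\varphi^2-Q^2-JQ' .
$$
We call $F=\frac12(\partial_t+\mathsf D)R$ the *kernel* of the pair $(J,Q)$. It solves

$$
\partial_tF=\mathsf DF,\qquad \pi_\pm F=\tfrac12\,\pi_\pm Q(\varphi)\ \text{ for } t=\pm\theta .\tag{26}
$$

This is again a Volterra problem. Its solution is unique, and the analogue of (G) holds for it and for its transpose. Moreover,

$$
\partial_tR=F(t)-F(-t).\tag{27}
$$

Suppose that $F$, and hence $R$, is an exponential polynomial in $t$. Write $F\mathsf D=-\partial_\phi F\,J+FQ(\phi)$. By (14), on $t=\theta$ we have
$$
\mathsf DR-R\mathsf D=-\tfrac12\Big[J,\int_\phi^\varphi(Q^2+JQ')\Big]+Q(\varphi)-Q(\phi)=0 .
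$$
Evenness and (G) give $\mathsf DR=R\mathsf D$ everywhere. Hence

$$
\partial_tF=F\mathsf D .\tag{28}
$$

**Lemma 2.** *Let $J=\operatorname{diag}(1_d,-1_d)$ and $Q=\begin{pmatrix}0&q\\ \tilde q&0\end{pmatrix}$. The kernel $F$ is a combination of the exponentials $e^{\pm i(j-1/2)t}$, $1\le j\le p$, if and only if (7) and (8) hold for some data.*

*Proof.* Let the data (7) be given. Let $\Pi_\pm$ be the projections of $\mathbf C^{N_1}\oplus\mathbf C^{N_2}$ onto its two summands, and put
$$
Y_0=\Pi_+-\Pi_-,\qquad C_0=\begin{pmatrix}C_1&0\\0&C_2\end{pmatrix},\qquad B_0=\begin{pmatrix}0&B_1\\B_2&0\end{pmatrix},
$$
$$
\Theta=e^{-\varphi Z}\Pi_++e^{\varphi Z}\Pi_-,\qquad \tilde\Theta=\Pi_+e^{-\varphi Z}+\Pi_-e^{\varphi Z}.
$$
The product $\tilde\Theta\Theta$ is block diagonal, with blocks $(e^{-2\varphi Z})_{11}$ and $(e^{2\varphi Z})_{22}$. We may therefore define
$$
Y=\Theta Y_0\Theta^{-1}=\tilde\Theta^{-1}Y_0\tilde\Theta,\qquad C=C_0\Theta^{-1},\qquad B=\tilde\Theta^{-1}B_0 .
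$$
Then $Q=2CB$, $\;CY=JC$, and

$$
Y'=YZY-Z,\qquad C'=CZY,\qquad B'=YZB .\tag{29}
$$

The matrix $E=Z-YZY-2BC$ satisfies $E'=YZE+EZY$ and $E(0)=0$, so $E=0$. It follows that $\mathsf DC=C(YZY+2BC)=CZ$.

Next, (29) gives
$$
\partial_\phi\big[\pi_\pm C(\varphi)e^{\pm\theta Z}B(\phi)\big]=\pi_\pm C(\varphi)\,e^{\pm\theta Z}\,\big(Y(\phi)\mp1\big)ZB(\phi).
$$
The right-hand side is zero. Indeed, $e^{\pm\theta Z}$ maps the $(\mp1)$-eigenspace of $Y(\phi)$ to that of $Y(\varphi)$, and $\pi_\pm C(\varphi)$ annihilates the latter. So the bracket equals its value $\frac12\pi_\pm Q(\varphi)$ at $\phi=\varphi$. By uniqueness in (26),

$$
F=C(\varphi)\,e^{tZ}B(\phi).\tag{30}
$$

Under (8), this contains only the stated exponentials.

Conversely, suppose that $F$ has the stated form. As in Step 1, let the columns of $C(\varphi)$ be a basis of the span of the columns of $F$. Then $\mathsf DC=CZ$ with $Z$ satisfying (8), and (30) holds for some $B(\phi)$. By (28), $B\mathsf D=ZB$, so the columns of the matrices $B(\phi)$ span $\mathbf C^N$. Put
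$$
H_\pm(\varphi)=\pi_\pm C(\varphi)e^{\pm\varphi Z},\qquad K_\mp=\{\eta:\ H_\pm(\varphi)\eta=0\text{ for all }\varphi\}.
$$

Uniqueness in (26), applied to $C(\varphi)e^{tZ}\eta$, shows that $K_+\cap K_-=0$. The boundary conditions in (26) read

$$
H_\pm(\varphi)\,e^{\mp\phi Z}B(\phi)=\tfrac12\,\pi_\pm Q(\varphi).\tag{31}
$$

Since $\pi_\pm Q\pi_\pm=0$, the columns of $e^{\mp\phi Z}B(\phi)\pi_\pm$ lie in $K_\mp$.

These columns span $\mathbf C^N$. To see this, let a row $\zeta$ annihilate them all. Then $\zeta e^{tZ}B(\phi)$ solves the transposed problem with zero boundary data, and so $\zeta=0$.

Thus $\mathbf C^N=K_+\oplus K_-$. Let $\Pi_\pm$ be the projections. In this decomposition $C(0)$ and $B(0)$ have the block forms $C_0$ and $B_0$ written above.

The equation $\mathsf DC=CZ$ means that $\pi_\pm C'=\pm(\pi_\pm CZ-Q\pi_\mp C)$. Hence
$$
\big(\pi_\pm Ce^{\mp\varphi Z}\big)'\,\Pi_\pm=\mp QH_\mp\Pi_\pm=0,
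$$
and so

$$
H_\pm e^{\mp2\varphi Z}\Pi_\pm=\pi_\pm C_0 .\tag{32}
$$

We have $H_\pm=H_\pm\Pi_\pm$. Therefore (32), together with (31) at $\phi=0$, gives the formulas (7) for $q$ and $\tilde q$.

It remains to find the off-diagonal blocks of $Z$. Differentiate $H_\pm\Pi_\mp=0$, and use (32) and (31):
$$
2H_\pm Z\Pi_\mp=\pi_\pm Q\,\pi_\mp C_0=2H_\pm B_0\pi_\mp C_0 .
$$
So the columns of $Z\Pi_\mp-B_0\pi_\mp C_0$ lie in $K_\mp$. This says that $Z_{12}=B_1C_2$ and $Z_{21}=B_2C_1$. ∎

**Proof of Theorem 2.** Put $\tilde M=\tilde q\chi_++q\chi_-$ and $\tilde{\mathcal D}=\partial\!\!\!/-r^{-1}\tilde M$. Let
$$
e_r=e_1\cos\varphi+e_2\sin\varphi,\qquad e_\varphi=-e_1\sin\varphi+e_2\cos\varphi .
$$
Since $e_\mu\tilde M=Me_\mu$, the product $\mathcal L=\mathcal D\tilde{\mathcal D}$ has the form (2), with
$$
v=e_r\tilde M-e_\varphi\tilde M'-M\tilde M .
$$
Define $\mathsf K=-e_1e_2\,\partial_\varphi+e_r\tilde M$. Direct multiplication gives

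$$
\mathsf L=\mathsf K^2,\qquad \tilde{\mathcal D}=e_r\big(\partial_r+r^{-1}\mathsf K\big)+\sum_{\mu\ne1,2}e_\mu\partial_\mu .\tag{33}
$$

The forward fundamental solution of $\mathcal D$ is $\tilde{\mathcal D}\Phi$, and its tail is $\tilde{\mathcal D}W$. If this tail vanishes, then by (10)

$$
\tilde{\mathcal D}U_p+(\partial\!\!\!/\gamma)\,U_{p+1}=0\quad\text{on the cone.}\tag{34}
$$

The $U_\nu$ do not depend on $x^3$. Changing the sign of $x^3-\xi^3$ in (34), we find

$$
U_{p+1}=0,\qquad \tilde{\mathcal D}U_p=0 .\tag{35}
$$

Conversely, (35) gives $W=U_p$ and $\tilde{\mathcal D}W=0$. So (35) is equivalent to Huygens' principle for $\mathcal D$.

By Lemma 1 and (33), condition (35) says that $R=\sum_{k=0}^pP_k\cos kt$ with $(\mathsf K-p)P_p=0$. Now
$$
i\mathsf K=J\partial_\varphi+e^{i\varphi J}Q_0,\qquad J=-ie_1e_2,\qquad Q_0=ie_1\tilde M .
$$
Let $\hat F=\frac12(\partial_t+i\mathsf K)R$ be the kernel of this operator. For $R$ as above, the coefficient of $e^{-ipt}$ in $\hat F$ is $\frac i4(\mathsf K-p)P_p$. In view of (27), condition (35) holds exactly when $\hat F$ is a combination of the $e^{ikt}$ with integers $1-p\le k\le p$.

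If $F_0$ is the kernel of $(J,Q_0)$, substitution into (26) shows that
$$
\hat F=e^{it/2}\,e^{i\varphi J/2}\,F_0\,e^{-i\phi J/2}.
$$
Thus Huygens' principle means that $F_0$ contains only the exponentials $e^{\pm i(j-1/2)t}$, $1\le j\le p$.

Finally, the involution $ie_1$ anticommutes with $J$ and with the chirality, and these two commute with each other. Choose a spinor basis of pairs $u,\ ie_1u$, where $u$ has positive chirality and is an eigenvector of $J$. In this basis $(J,Q_0)$ is a direct sum of copies of the pair $(J,Q)$ of Lemma 2 and of $(-J,Q)$. The kernel of the latter is $-JF(-t)J$. Lemma 2 now completes the proof. ∎

**Proof of Theorem 3.** Take $\tilde{\mathcal D}=\partial\!\!\!/-im$. The Hadamard coefficients of $(\partial\!\!\!/+im)\tilde{\mathcal D}$ are analytic and independent of time. On the cone $x^0-\xi^0=|\mathbf x-\boldsymbol\xi|$, and this function is not meromorphic at $\mathbf x=\boldsymbol\xi$. So (34) again implies (35), and (35) is equivalent to Huygens' principle.

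The Taylor coefficients of (35) at $x=\xi$ are weighted homogeneous differential polynomials in $m$. Since $m$ is rational, they vanish at all its regular points. They also vanish for the masses $\lambda m(a+\lambda\mathbf x)$, and for the limit as $\lambda\to0$.

Suppose that $\mathcal A$ does not lie in a plane. The Sylvester–Gallai theorem [17] states that a finite non-collinear set in real projective space has a line containing exactly two of its points. Hence some plane contains exactly two vectors $\alpha,\beta\in\mathcal A$.

Choose $a$ orthogonal to $\alpha$ and $\beta$, and to no other vector of $\mathcal A$. The limiting mass $c_\alpha/(\alpha,\mathbf x)+c_\beta/(\beta,\mathbf x)$ is then a Huygens mass of the form (6), with
$$
q=\tilde q=\frac{b_1}{\sin(\varphi-\varphi_1)}+\frac{b_2}{\sin(\varphi-\varphi_2)},\qquad b_1b_2\ne0 .
$$
The function $q\tilde q$ has the nonzero residue $2b_1b_2/\sin(\varphi_1-\varphi_2)$ at $\varphi_1$.

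On the other hand, for any potential (7), equations (29) and $E=0$ give
$$
(\operatorname{tr}ZY)'=-2\operatorname{tr}(BC)^2=-\tfrac12\operatorname{tr}Q^2 .
$$
The matrix $Y$ is meromorphic, so $q\tilde q$ has no residues. This contradicts Theorem 2. ∎

## V. Concluding remarks and examples

The proof also gives the fundamental solutions explicitly. Let $\varepsilon=1$. Split $C$ and $B$ into blocks $C^{(k)}$, $B^{(k)}$ according to the eigenvalues $-k^2$ of $A$. Comparing (13) with (21), we obtain for $\nu\ge1$
$$
U_\nu=\frac1{(-2r\rho)^\nu}\sum_{k=1}^h\frac{C^{(k)}(\varphi)\,B^{(k)}(\phi)}{k^2}\;T_k^{(\nu)}(\cos\theta),
$$
where $T_k$ is the Chebyshev polynomial. This is the matrix version of the formula in [11].

Two problems are left open here: potentials of two variables that are not homogeneous, and complex hyperplanes in Theorem 3. We finish with examples.

**1.** Let $\varepsilon=1$ and $N=d$. Take a diagonal matrix $K$ with positive integer entries and a real symmetric $Y_0$. Put $B_0=C_0=(Y_0^2+K^2)^{1/2}$. Then $A=-K^2$, and
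$$
v=2C_0(\Theta^T\Theta)^{-1}C_0
$$
is real, symmetric and positive definite. The data are minimal. So Huygens' principle holds exactly for odd $n\ge2\|K\|+3$.

A constant matrix commuting with $v(0)=2C_0^2$ and $v'(0)=-4C_0Y_0C_0$ commutes with $Y_0$ and $K$. Hence the system is indecomposable whenever the pair $(Y_0,K)$ is irreducible.

For instance, take $K=\operatorname{diag}(1,2)$ and $Y_0=\begin{pmatrix}0&a\\a&0\end{pmatrix}$ with $a\ne0$. Then
$$
\Theta=\begin{pmatrix}\cos\varphi&a\sin\varphi\\ \frac a2\sin2\varphi&\cos2\varphi\end{pmatrix},\qquad
\det\Theta=\cos\varphi\,\big(\cos^2\varphi-(1+a^2)\sin^2\varphi\big).
$$
This is a family of Huygens systems in $\mathbf M^{7+1}$. Each is singular on three real hyperplanes, and the angles between them vary continuously with $a$.

**2.** Matrix potentials need not have poles on the circle. Let $\varepsilon=1$ and $d=2$, and index $\mathbf C^N$ by the integers $1\le|j|\le h$. Take $Y_0=\operatorname{diag}(-ij)$. Let $C_0$ have first row $(a_j/2)$ and zero second row. Let $B_0$ have zero first column and a second column of ones. Then $B_0C_0=0$ and
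$$
v=\begin{pmatrix}0&f\\0&0\end{pmatrix},\qquad f=\sum_{1\le|j|\le h}a_je^{2ij\varphi}.
$$
This gives a Huygens operator for $n=2h+3$ and arbitrary coefficients $a_j$.

**3.** In (7) take $d=N_1=N_2=1$, with $Z_1=Z_2=ij/2$, $\;B_1=B_2=il/2$ and $C_1=C_2=1$. Here $j$ and $l>0$ are integers with odd sum. Writing $\chi=\chi_+-\chi_-$, we obtain
$$
i\partial\!\!\!/-\frac{l\,e^{ij\varphi\chi}}{r\cos l\varphi}.
$$
The eigenvalues of $Z$ are $i(j\pm l)/2$, and both occur in (30). So Huygens' principle holds exactly for odd $n\ge l+|j|+2$.

The case $l=1$, $j=0$, $n=3$ is conformal to a Dirac equation with constant mass on a space of constant curvature. Its Huygens property is known [18].

**4.** The last example is the direct Dirac counterpart of (1). Let $0<\kappa_1<\dots<\kappa_N$ belong to $\mathbf Z+\frac12$, and let $\Psi_i=\cos(\kappa_i\varphi+\varphi_i)$. Put
$$
m=\frac1r\,\partial_\varphi\log\psi,\qquad \psi=\frac{\mathcal W[\Psi_1',\dots,\Psi_N']}{\mathcal W[\Psi_1,\dots,\Psi_N]} .
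$$
Then $i\partial\!\!\!/-m$ satisfies Huygens' principle for odd $n\ge2\kappa_N+2$.

To see this, put $f=\psi'/\psi$. The operator $-\mathsf D^2$ splits into the two scalar operators $-\partial^2+f^2\pm f'$. By Crum's formula [19], their potentials are $-2(\log\mathcal W[\Psi])''$ and $-2(\log\mathcal W[\Psi'])''$. The same formula shows that their only $4\pi$-periodic zero modes are the multiples of $\psi$ and of $1/\psi$, respectively.

By Remark I and (21), each of the two Riemann functions is a combination of the $\cos\kappa_it$ plus a time-independent term. That term is a periodic zero mode, so $\mathsf D$ annihilates it. Hence $F$ contains only the exponentials $e^{\pm i\kappa_it}$, and Lemma 2 and Theorem 2 apply.
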